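\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\title{On strong cosmic censorship for the spatially\\ homogeneous Einstein-Euler system with tilt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Einstein-Euler system governs a self-gravitating perfect fluid in general relativity. We consider its spatially homogeneous solutions of every Bianchi type, with arbitrary tilt, any cosmological constant and a general non-stiff equation of state. We prove that at a singularity reached in finite time either the energy density tends to infinity, or the solution extends smoothly across a Cauchy horizon. The second alternative is the ``whimper'' of Ellis and King. It occurs only in class B, and only for initial data in a countable union of submanifolds of codimension two. All other data have a $C^2$-inextendible maximal development, so that strong cosmic censorship holds for these models.
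\end{abstract}

\section{Introduction}
Our aim in this article is to prove the strong cosmic censorship conjecture for the Bianchi cosmologies filled with a perfect fluid, without assuming that the fluid flows orthogonally to the hypersurfaces of homogeneity. The conjecture asserts that the maximal globally hyperbolic development of generic initial data cannot be extended. We understand extensions in the $C^2$ sense.

In units $8\pi G=c=1$ the Einstein-Euler system reads
\begin{subequations}\label{EE}
\begin{align}
&\Ric-\tfrac12Rg+\Lambda g=T,\qquad \dv T=0,\\
&T=(\rho+p)u^\flat\otimes u^\flat+pg.
\end{align}
\end{subequations}
Here $g$ is the spacetime metric, $\Lambda\in\R$ is the cosmological constant, and $u$, $\rho>0$ and $p$ are the four-velocity, energy density and pressure of the fluid. A Bianchi solution is invariant under a three-dimensional Lie group acting simply transitively on spacelike hypersurfaces. It is of class A if the group is unimodular and of class B otherwise. It is called tilted if $u$ is not normal to these hypersurfaces~\cite{KE}.

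In the absence of tilt the problem has been studied in depth. For vacuum and orthogonal fluids in class A we refer to Chru\'sciel and Rendall~\cite{CR} and Ringstr\"om~\cite{Ri1,Ri2}. Radermacher~\cite{Ra} proved the conjecture for vacuum and orthogonal fluids in class B, type VI$_{-1/9}$ excepted. For tilted fluids and $\Lambda=0$, Rendall~\cite{Re} showed that the density is unbounded at the singularity if there is a compact Cauchy surface. Compactness is used there to conserve the number of particles in a cell of the group, a property which always holds in class A. The same paper treats the Kantowski-Sachs models, which admit no tilt.

For tilted fluids in class B particles flow through the cell, and the density need not diverge. Ellis and King~\cite{EK} found that every type in this class contains solutions which cross a Cauchy horizon with finite density. They called the associated singularity a whimper, and discussed the possibility of still other kinds of singularity; see also~\cite{CE,Si2} and the recent review~\cite{Lu}. Siklos~\cite{Si1} found that solutions containing a homogeneous horizon depend on two parameters fewer than the general solution. This count is the result closest to ours. It starts from a regular horizon, however, and cosmic censorship requires the converse: one must know that every solution evolving from Cauchy data either has such a horizon or is inextendible. To our knowledge this has remained open. One obstacle is that tilted models are expected to oscillate toward the singularity, as happens already in type II~\cite{HBW}, so that no asymptotic state is available to work with.

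We prove the converse, for all Bianchi types, all $\Lambda$, and equations of state that include $p=K\rho$ with $0\le K<1$. The density always has a limit in $(0,\infty]$ at the singularity, and if the limit is finite then there is a smooth Cauchy horizon. No control of the oscillations is needed. The proof rests on an almost monotone quantity, namely a null expansion divided by the particle flux. Its total variation bounds all the terms which could increase, toward the singularity, the ratio between the momentum and the number density of the fluid.

The paper is structured as follows. In Section~\ref{model} we write the equations in Gaussian form and, for class B, in a null form which is regular at a horizon. In Section~\ref{exist} we study the endpoints of the interval of existence and construct the solutions with a horizon, recovering Siklos' count as a statement on initial data. Section~\ref{asy} contains the main results, Theorem~\ref{main} and Corollary~\ref{scc}. We also show there that the conclusion fails for the stiff fluid $p=\rho$.

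\section{Derivation of the reduced equations}\label{model}
We parametrize the equation of state by the particle density $n>0$. Thus $\rho=\rho(n)$ is smooth, $\mu=d\rho/dn>0$ is the specific enthalpy, and $p=n\mu-\rho$. We set $\nu=n/\mu$ and assume throughout that
\begin{equation}\label{eos}
0\le\frac{n}{\mu}\frac{d\mu}{dn}<1,\qquad \lim_{n\to0}\rho=\lim_{n\to0}\nu=0.
\end{equation}
The quantity in the first condition is the squared sound speed $dp/d\rho$. The condition on $\nu$ prevents the fluid from becoming stiff at low density. The law $p=K\rho$, $0\le K<1$, corresponds to $\rho=n^{1+K}$. By~\eqref{eos}, $\rho$ is an increasing diffeomorphism of $(0,\infty)$, $d\nu/dn>0$ and $0\le p<\rho$. With $U=\mu u^\flat$ and $\Phi=\frac12(\rho-p)+\Lambda$, the system~\eqref{EE} is equivalent to
\begin{equation}\label{EE2}
\Ric=\nu\,U\otimes U+\Phi g,\qquad \dv(nu)=0,\qquad \iota_udU=0.
\end{equation}

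Let $G$ be a connected, simply connected, three-dimensional Lie group. We consider solutions on $I\times G$ of the form
\[
g=-dt^2+h(t),\qquad U=-\frac N\nu\,dt+q(t),
\]
where the metric $h$ and the one-form $q$ are left-invariant and $N=n\,dt(u)>0$. The normalization of $u$ gives
\begin{equation}\label{Nn}
N^2=n^2+\nu^2|q|^2,
\end{equation}
which determines $n$ as a smooth function of $(h,N,q)$. Let $k$ be the second fundamental form, $\theta=\tr k$, $V=\sqrt{\det h}$ and $w=\nu q^\sharp/N$, so that $|w|<1$. A dot denotes $d/dt$. The evolution equations are
\begin{subequations}\label{gauss}
\begin{align}
&\dot h=2k,\qquad \frac{d}{dt}k^i{}_j+\theta k^i{}_j+(\Ric_h)^i{}_j=\nu q^iq_j+\Phi\delta^i_j,\\
&\dot N=-(\theta+\dv_hw)N,\qquad \dot q=-\iota_wdq,
\end{align}
\end{subequations}
and they preserve the constraints
\begin{equation}\label{con}
R_h+\theta^2-|k|^2=2\varepsilon+2\Lambda,\qquad \dv_hk=-Nq,\qquad\text{where }\varepsilon=\rho+\nu|q|^2.
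\end{equation}
In class A left-invariant vector fields are divergence free, whence $NV$ is constant. We shall use the following consequences of these equations:
\begin{align}
\dot\theta+|k|^2&=-\Ric(\partial_t,\partial_t)=\Lambda-\nu|q|^2-\tfrac12(\rho+3p)\le\Lambda-\tfrac12\varepsilon,\label{ray}\\
\ddot V/V&=-R_h+\nu|q|^2+\tfrac32(\rho-p)+3\Lambda,\label{Vdd}\\
\tfrac{d}{dt}|q|^2&=-2k(q^\sharp,q^\sharp).\label{qdot}
\end{align}
Since $n\le N$ and $p<\varepsilon$, we also have
\begin{equation}\label{epsN}
2\varepsilon\ge\varepsilon+p=N^2/\nu(n)\ge N\mu(N).
\end{equation}

Recall that $R_h\le0$ unless $G=SU(2)$, which is type IX~\cite{Mi}. In that case let $h_1\ge h_2\ge h_3$ be the eigenvalues of $h$ in a basis with structure constants $\epsilon_{ijk}$. Then
\begin{equation}\label{RIX}
R_h=\frac{4h_2h_3-(h_1-h_2-h_3)^2}{2h_1h_2h_3}\le\frac2{h_1}\le2\min\{V^{-2/3},\sqrt{h_3}/V\}.
\end{equation}

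The fluid variables can be recovered from $(h,k)$. Indeed $|Nq|^2=(\varepsilon+p)(\varepsilon-\rho)$. For fixed $\varepsilon>0$ the right side decreases from $\varepsilon^2$ to $0$, with negative derivative, as $\rho$ runs through $(0,\varepsilon]$. So~\eqref{con} determines $\rho$, then $N=\sqrt{\nu(\varepsilon+p)}$, and then $q$, provided that $\varepsilon>|\dv_hk|$.

\begin{Definition}
The space of initial data on $G$ is the open subset $\mathcal D$ of $\R^{12}$ consisting of the left-invariant pairs $(h,k)$ such that
\[
\tfrac12(R_h+\theta^2-|k|^2)-\Lambda>|\dv_hk|.
\]
The development of a point of $\mathcal D$ is the spacetime $(t_-,t_+)\times G$ defined by the maximal solution of~\eqref{gauss} with these data at $t=0$.
\end{Definition}

The metrics $h(t)$ are complete and locally uniformly equivalent, so each hypersurface $t=const.$ is a Cauchy surface. Time reversal acts on $\mathcal D$ by $k\mapsto-k$. It therefore suffices to state each result for one of the endpoints $t_\pm$.

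Next we specialize to class B. The group is then $\R\ltimes\R^2$~\cite{Mi}, with coordinates $(x,z)$ and left-invariant coframe $dx$, $e^{-xM}dz$. Here $M$ is a constant $2\times2$ matrix, normalized by $\tr M=2$. Put
\[
\ell=1/|dx|_h,\qquad \lambda=\ell^2,\qquad e_1=\ell\,(dx)^\sharp,\qquad d\tau=\ell\,dt.
\]
We identify the hypersurfaces of homogeneity with $G$ by the flow of the invariant null vector field $\partial_\tau=\ell^{-1}(\partial_t+e_1)$. This flow acts by right translations, which preserve $dx$. The solution takes the form
\begin{equation}\label{null}
g=2\,d\tau\,dx+\lambda\,dx^2+\gamma(\omega,\omega),\qquad U=U_\tau d\tau+a\,dx+P\cdot\omega,\qquad \omega=e^{-xM}dz+b\,dx,
\end{equation}
where $\gamma$ is a positive definite $2\times2$ matrix and all coefficients depend only on $\tau$. This metric is Lorentzian whatever the sign of $\lambda$, and for the rest of this section we only assume $\lambda\ne0$. A prime denotes $d/d\eta=\lambda\,d/d\tau$. For $\lambda>0$ this means $d\eta=dt/\ell$.

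Norms on $\R^2$ are taken with respect to $\gamma$, and $M^*=\gamma^{-1}M^T\gamma$. We define
\begin{gather*}
\kappa=\tfrac12\partial_\tau\lambda,\qquad f=\partial_\tau b,\qquad F=\gamma f,\qquad \tfrac12(M+M^*)=I+\Delta,\\
B=\tfrac12\gamma^{-1}\gamma'=(y-1)I+\Sigma,\qquad \tr\Sigma=0,\\
E=d\tau(U^\sharp)=a-\lambda U_\tau,\qquad A=\nu E,\qquad v=a/E.
\end{gather*}
The normalization of $u$ now reads
\begin{equation}\label{An}
A^2=\lambda n^2+\nu^2(a^2+\lambda|P|^2),\qquad\text{that is,}\qquad E^2-a^2=\lambda(\mu^2+|P|^2).
\end{equation}
For $\lambda>0$ the relation to the Gaussian variables is as follows. The covector $P$ is the restriction of $q$ to the $\R^2$-orbits, $a=\ell q(e_1)$, $A=\ell N$ and $|v|<1$. For $e,\bar e$ tangent to the $\R^2$-orbits,
\begin{equation}\label{knull}
\ell k(e_1,e_1)=\kappa,\qquad k(e_1,e)=\tfrac12F\cdot e,\qquad \ell k(e,\bar e)=\gamma\big((B+I+\Delta)e,\bar e\big).
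\end{equation}
In particular $\ell\theta=\kappa+2y$.

To compute the curvature we use the Kaluza-Klein formulas for the action of $\R^2$. The fiber metric is $\hat\gamma=e^{-xM^T}\gamma e^{-xM}$, with area element $r=e^{-2x}\sqrt{\det\gamma}$. The connection has curvature $\hat f\epsilon$, where $\hat f=e^{xM}f$ and $\epsilon=d\tau\wedge dx$. The base metric $g_{ij}=2d\tau dx+\lambda dx^2$ has Gauss curvature $\partial_\tau\kappa$. Let $K_i=\frac12\hat\gamma^{-1}\partial_i\hat\gamma$, let $I,J$ be fiber indices, and let base indices refer to horizontal lifts. Then
\begin{align*}
\Ric^I{}_J&=-r^{-1}\nabla^i(rK_i)^I{}_J-\tfrac12\hat f^I\hat f_J,\qquad \Ric_{iI}=(2r)^{-1}\epsilon_i{}^j\partial_j(r\hat f_I),\\
\Ric_{ij}&=(\partial_\tau\kappa+\tfrac12|f|^2)g_{ij}-\nabla_i\nabla_j\log r-\tr(K_iK_j).
\end{align*}
At $x=0$ we have $K_\tau=B/\lambda$ and $K_x=-(I+\Delta)$. Moreover
\[
dU=(\partial_\tau a+P\cdot f)\,d\tau\wedge dx+d\tau\wedge(\partial_\tau P\cdot\omega)-dx\wedge(M^TP\cdot\omega).
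\]
The components $IJ$, $\tau I$ and $\tau x$ of the Einstein equations, together with the Euler equations, give the evolution system
\begin{subequations}\label{ev}
\begin{align}
\lambda'&=2\kappa\lambda,\qquad \gamma'=2\gamma B,\qquad b'=\lambda f,\label{evg}\\
B'&=-2B-(\tr B)(B+I+\Delta)-[M^*-M,B]+\lambda\big(\tfrac12f\otimes F+\nu P^\sharp\otimes P+\Phi I\big),\label{evB}\\
F'&=-2(y-1)F-2(1-v)AP,\label{evF}\\
\kappa'&=-\kappa\tr B-\tr(BM)-(1-v)Aa+\lambda(\Phi-\tfrac12|f|^2),\\
A'&=-2(y-v)A,\label{evA}\\
P'&=-(1-v)M^TP,\qquad a'=-\lambda\big(P\cdot f+\langle P,M^TP\rangle/E\big).\label{evP}
\end{align}
\end{subequations}
This is an autonomous system for the 16 unknowns $\xi=(\lambda,\gamma,b,B,F,\kappa,A,P,a)$, with $n$ given by~\eqref{An}. The trace of~\eqref{evB} is the Riccati equation
\begin{equation}\label{ric}
y'=-2(y^2-1)+\tfrac12S,\qquad S=S_0+2\Lambda\lambda,\qquad S_0=\lambda\big(\tfrac12|f|^2+\nu|P|^2+\rho-p\big).
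\end{equation}
Along the horizontal null vectors $L_+=\lambda\partial_\tau$ and $L_-=\lambda\partial_\tau-2\partial_x$ we find
\[
\Ric(L_\pm,L_\pm)=-2y'+4\kappa(y\mp1)-2(y\mp1)^2-|\Sigma_\pm|^2,\qquad \Sigma_+=\Sigma,\quad \Sigma_-=\Sigma+2\Delta,
\]
while $U(L_\pm)^2=(E\mp a)^2$. We eliminate $y'$ by~\eqref{ric} and set $m=4\kappa+2y$. These two components of~\eqref{EE2}, and the equation for $\Ric^\tau{}_I$, become the constraints
\begin{subequations}\label{nc}
\begin{align}
(y-1)(m+6)&=S+|\Sigma|^2+\nu(E-a)^2,\label{c+}\\
(y+1)(m-6)&=S+|\Sigma+2\Delta|^2+\nu(E+a)^2,\label{c-}\\
(2+M^T)F&=2AP.\label{cP}
\end{align}
\end{subequations}
We never invert $2+M^T$, so the exceptional type VI$_{-1/9}$ is included.

\begin{Lemma}\label{prop}
A solution of~\eqref{ev} with $\lambda\ne0$ which satisfies~\eqref{nc} at one time does so at all times, and defines by~\eqref{null} a solution of~\eqref{EE}.
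\end{Lemma}
\begin{proof}
Let $Z=\Ric-\nu U\otimes U-\Phi g$ and $\bar Z=Z-\frac12(\tr Z)g$. By~\eqref{ev} the Euler equations hold and $Z_{IJ}=Z_{\tau I}=Z_{\tau x}=0$. Hence
\[
\bar Z^\tau{}_\tau=-\tfrac12\lambda Z_{\tau\tau},\qquad \bar Z^\tau{}_x=Z_{xx},\qquad \bar Z^\tau{}_I=Z_{xI}.
\]
These four quantities determine $Z$, and they vanish exactly when~\eqref{nc} holds. The Bianchi identity $\dv\bar Z=0$ is a linear homogeneous system of ordinary differential equations for them.
\end{proof}

For $\lambda>0$ the equations $\bar Z^\tau{}_\alpha=0$ are the constraints~\eqref{con}. Thus~\eqref{knull} identifies $\mathcal D$ with the part $\lambda>0$ of the constraint set~\eqref{nc}, and~\eqref{ev} defines a smooth local flow on $\mathcal D$.

\section{Existence of homogeneous solutions}\label{exist}
From now on $C$ and $c$ denote positive constants which may depend on the solution.

\subsection{The endpoints of the maximal interval}
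The two results of this subsection hold for every $G$. For $\Lambda=0$ they go back to Rendall~\cite{Re}, and for $\Lambda>0$ we also use the comparison argument of Wald~\cite{Wa}.

\begin{Lemma}\label{endpoint}
If $t_->-\infty$, then $\theta\to\infty$ and $V\to0$ as $t\to t_-$, while $V\theta$ remains bounded.
\end{Lemma}
\begin{proof}
By~\eqref{ray} the function $\theta-\Lambda t$ is decreasing, so $\theta$ has a limit in $(-\infty,\infty]$. Suppose the limit is finite. Then $|k|^2$ is integrable near $t_-$, and $h$ stays in a compact set of positive definite matrices. Now~\eqref{con} bounds $k$, \eqref{qdot} bounds $q$, and~\eqref{gauss} bounds $\log N$. The solution could then be continued, a contradiction.

Hence $\theta\to\infty$, and $V$ is increasing and bounded near $t_-$. By~\eqref{Vdd} and~\eqref{RIX} we have $\ddot V\ge-C$ there. Integrating backward shows that $\dot V=V\theta$ is bounded, and so $V\to0$.
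\end{proof}

\begin{Proposition}\label{complete}
If $t_+=\infty$, then the development is future causally geodesically complete.
\end{Proposition}
\begin{proof}
By~\eqref{ray}, $\dot\theta<\Lambda-\theta^2/3$. Since $\theta$ does not blow up in finite time, we must have $\Lambda\ge0$ and $\theta>-H$, where $H=\sqrt{3\Lambda}$. The same inequality gives $\limsup_{t\to\infty}\theta\le H$, and $\theta\le3/t$ for $t>0$ if $\Lambda=0$. In terms of the trace-free part $k^\circ$ of $k$, the first constraint reads
\begin{equation}\label{ham}
|k^\circ|^2+2\varepsilon=\tfrac23(\theta^2-H^2)+R_h.
\end{equation}
The spatial momentum $\pi$ of a causal geodesic satisfies~\eqref{qdot}, and the affine parameter grows at least like $c\int dt/(1+|\pi|)$. It is thus enough to show that $|\pi|\le C(1+t)$.

Assume first that $G\neq SU(2)$. Then~\eqref{ham} gives $\theta>H$. If $\Lambda>0$, it follows that $\theta\to H$ and $k^\circ\to0$, so $k$ is eventually positive and $|\pi|$ is bounded. If $\Lambda=0$, the eigenvalues of $k$ are at least $\theta/3-\sqrt{2/3}\,|k^\circ|\ge-\theta/3\ge-1/t$, so $|\pi|\le C(1+t)$.

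Let now $G=SU(2)$. Lin and Wald~\cite{LW} proved that no type IX solution with $\Lambda=0$ which satisfies the dominant energy condition and has non-negative mean pressure expands for an infinite time. Hence $\Lambda>0$. As $\theta$ is bounded for $t\ge0$, \eqref{ray} gives $\int_t^{t+1}\varepsilon\le C$. Since $NV$ is constant and $\log V$ is Lipschitz, \eqref{epsN} then implies $V\ge c$.

By~\eqref{RIX} and~\eqref{ham} there are $\delta,T>0$ with the following property: whenever $t\ge T$ and $h_3<\delta$, we have $|\theta|\ge H/2$ and $|k^\circ|\le H/12$, so that $k$ is definite. If $k$ were negative at such a time, $h_3$ would stay below $\delta$ and $\theta$ below $-H/2$ from then on, contradicting $V\ge c$. So $h$ increases at these times, and $h_3\ge\min\{\delta,h_3(T)\}$ for $t\ge T$. The bi-invariant norm of $\pi$ is conserved, and therefore $|\pi|^2\le C/h_3$ is bounded.
\end{proof}

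\subsection{Initial data leading to a Cauchy horizon}
Let $G$ be of class B. Denote by $\mathcal H$ the set of points $\xi$ such that
\[
\lambda=0,\qquad B=0,\qquad a>0,\qquad A=\nu(n)a\ \text{ for some }n\in(0,\infty),
\]
and such that~\eqref{nc} holds. Since $d\nu/dn>0$, equation~\eqref{An} determines $n$ as a smooth function in a neighborhood of $\mathcal H$, for both signs of $\lambda$. There we have
\begin{equation}\label{Utau}
U_\tau=-\frac{\mu^2+|P|^2}{E+a},\qquad 1-v=-\frac{\lambda U_\tau}{E}.
\end{equation}
Hence the system~\eqref{ev} is smooth near $\mathcal H$, and every point of $\mathcal H$ is an equilibrium. On $\mathcal H$ the constraint~\eqref{c+} is trivially satisfied, \eqref{cP} determines $P$, and~\eqref{c-} gives
\[
\kappa=1+\tfrac12(|\Delta|^2+\nu a^2)>1.
\]
So $\mathcal H$ is a non-empty manifold of dimension 9, with coordinates $(\gamma,b,F,A,a)$. We let $\mathcal W_-\subset\mathcal D$ be the set of data whose orbit under~\eqref{ev} converges to a point of $\mathcal H$ as $\eta\to-\infty$.

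We shall use the following standard result~\cite{Fe,HPS}. Let $\xi_*$ belong to a $d$-dimensional manifold of equilibria of a smooth vector field. Assume that, apart from $d$ zero eigenvalues, the linearization at $\xi_*$ has one simple positive eigenvalue and otherwise only eigenvalues with negative real part. Then there are a neighborhood $\mathcal O$ of $\xi_*$ and a $C^1$ manifold $\mathcal U$ of dimension $d+1$ which contains every backward orbit that stays in $\mathcal O$. The manifold $\mathcal U$ is the disjoint union of the local strong unstable manifolds $\Gamma(\xi)$ of the equilibria $\xi$ near $\xi_*$. Each $\Gamma(\xi)$ is a locally invariant $C^\infty$ curve through $\xi$, tangent to the unstable eigenvector, whose points tend to $\xi$ under the backward flow.

\begin{Theorem}\label{horizon}
Let $G$ be of class B. Then $\mathcal W_-$ is a non-empty countable union of $C^1$ submanifolds of $\mathcal D$ of codimension two. For data in $\mathcal W_-$ the time $t_-$ is finite, $\rho$ has a finite positive limit at $t_-$, and the development extends as a smooth solution of~\eqref{EE} across a past Cauchy horizon.
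\end{Theorem}
\begin{proof}
At a point of $\mathcal H$ the Jacobian of~\eqref{nc} with respect to $(y,\kappa,P)$ is triangular, with diagonal entries $m+6$, $8$, $-2A$, $-2A$. Near $\mathcal H$ the constraints thus define a smooth 12-dimensional manifold $\mathcal C$. It is parametrized by $(\gamma,b,F,A,a)$, by $\lambda$, and by the two components of $\Sigma$ in a $\gamma$-orthonormal frame. By Lemma~\ref{prop} the vector field~\eqref{ev} is tangent to $\mathcal C$ where $\lambda\ne0$, and by continuity it is tangent everywhere.

On $\mathcal C$ we have $y-1=O(|\lambda|+|\Sigma|^2)$ by~\eqref{c+}. Consequently
\[
(\gamma,b,F,A,a)'=O(|\Sigma|+|\lambda|),\quad \Sigma'=-2\Sigma-[M^*-M,\Sigma]+O(|\lambda|+|\Sigma|^2),\quad \lambda'=2\kappa\lambda.
\]
The matrix $M^*-M$ is antisymmetric with respect to $\gamma$, so the commutator acts antisymmetrically on trace-free symmetric matrices. The linearization on $\mathcal C$ therefore has nine zero eigenvalues, two eigenvalues with real part $-2$, and the eigenvalue $2\kappa>0$. The unstable eigenvector has a non-zero $\lambda$-component, because the restriction to $\lambda=0$ has no positive eigenvalue. In particular each curve $\Gamma(\xi)$ contains points with $\lambda>0$, and $\mathcal W_-\ne\emptyset$.

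Cover $\mathcal H$ by countably many neighborhoods $\mathcal O_j$ as above, with associated 10-dimensional manifolds $\mathcal U_j$. A point of $\mathcal D$ lies in $\mathcal W_-$ if and only if the flow carries it into some $\mathcal U_j\cap\{\lambda>0\}$ at some negative integer time. This proves the first claim.

An orbit converging to $\xi_*\in\mathcal H$ eventually lies on $\Gamma(\xi_*)$, which near $\xi_*$ is a smooth graph over an interval $|\lambda|<\delta$. On this curve define $\tau$, up to a constant, by $d\tau=d\lambda/(2\kappa)$. Then $d/d\eta=\lambda\,d/d\tau$, and all components of $\xi$ are smooth functions of $\tau$ across $\lambda=0$. So are $n$ and, by~\eqref{Utau}, $U_\tau$. Formula~\eqref{null} thus defines a smooth metric and a smooth fluid for $|\lambda|<\delta$. They solve~\eqref{EE} for $\lambda\ne0$ by Lemma~\ref{prop}, and for $\lambda=0$ by continuity.

The integral $\int dt=\int d\tau/\sqrt\lambda$ converges at $\lambda=0$. Since $h$ degenerates there, this endpoint is $t_-$. Finally, the hypersurface $\lambda=0$ is null and bounds the development, and its generators never meet the initial hypersurface. It is therefore a Cauchy horizon.
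\end{proof}

\section{Behavior of solutions toward the singularity}\label{asy}
We now assume that $t_-$ is finite and show that $\rho\to\infty$ unless the data belong to $\mathcal W_-$. All limits are taken as $t\to t_-$. The argument is organized around the ratio
\[
X=|q|/N,\qquad\text{which by~\eqref{Nn} satisfies}\qquad (n/N)^2+\nu^2X^2=1.
\]

\begin{Lemma}\label{alg}
\begin{itemize}
\item[(i)] If $N\ge1$, then $\nu\ge c/(1+X)$.
\item[(ii)] If $N\to\infty$ and $X\to X_*<\infty$, then $n$ has a limit in $(0,\infty]$. The limit is infinite if $X_*=0$.
\end{itemize}
\end{Lemma}
\begin{proof}
Either $n\ge N/\sqrt2$ or $\nu X\ge1/\sqrt2$. As $\nu$ is increasing, (i) follows. In (ii), every finite accumulation point $\bar n\ge0$ of $n$ satisfies $\nu(\bar n)X_*=1$, where $\nu(0)=0$. There is at most one such point, it is positive, and there is none if $X_*=0$. The set of accumulation points in $[0,\infty]$ is connected, so it is a single point.
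\end{proof}

We begin with class A, where the following result sharpens~\cite[Theorem 3.1]{Re} and extends it to all $\Lambda$.

\begin{Theorem}\label{classA}
If $G$ is of class A and $t_->-\infty$, then $\rho\to\infty$.
\end{Theorem}
\begin{proof}
Since $NV$ is constant, Lemma~\ref{endpoint} gives $N\to\infty$. Fix $\delta>0$. At times near $t_-$ at which $X\ge\delta$, Lemma~\ref{alg}(i) yields $\nu|q|^2=\nu X^2N^2\ge cV^{-2}$. For small $V$ this dominates both $|\Lambda|$ and the upper bound for $R_h$. By~\eqref{con} and~\eqref{Vdd} there is thus $t_\delta>t_-$ such that $\theta>0$ on $(t_-,t_\delta]$ and
\[
\theta>|k|,\qquad \ddot V\ge c/V\qquad\text{whenever $t\le t_\delta$ and $X\ge\delta$.}
\]
At these times~\eqref{qdot} gives $\dot X\ge(\theta-|k|)X>0$. If $\limsup X>\delta$, it follows that $X\ge\delta$ on all of $(t_-,t_\delta]$. Multiplying $\ddot V\ge c/V$ by $\dot V>0$ and integrating, we obtain
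\[
\dot V(t_\delta)^2\ge2c\log\frac{V(t_\delta)}{V(t)}\to\infty,
\]
which is absurd. Hence $X\to0$, and Lemma~\ref{alg}(ii) applies.
\end{proof}

In class B there is no such conservation law, and the next proposition takes its place. Let $\eta_-\in[-\infty,\infty)$ be the value of $\eta$ corresponding to $t_-$. A function is called integrable if it is integrable with respect to $\eta$ near $\eta_-$. Note that $\ell$ is integrable, because $\ell\,d\eta=dt$.

\begin{Proposition}\label{key}
Let $G$ be of class B and $t_->-\infty$. Then:
\begin{itemize}
\item[(i)] $y\ge1-C\ell$ and $m\ge6-C\ell$ near $t_-$, and $N\to\infty$;
\item[(ii)] $Y=(y+1)/A$ has a finite limit, and $S_0/A$ is integrable;
\item[(iii)] $X$ has a finite limit, and $|y-v|X^2$ is integrable.
\end{itemize}
\end{Proposition}
\begin{proof}
We work near $t_-$, where $\theta>0$.

(i) If two numbers have positive sum and their product is at least $-\beta^2$, with $\beta\ge0$, then both are at least $-\beta$. Consider the pair $6(y-1)$, $m+6$ and the pair $6(y+1)$, $m-6$. Each has sum $4\ell\theta>0$. By~\eqref{c+} and~\eqref{c-}, each has product at least $-12|\Lambda|\ell^2$. This proves the two lower bounds. They imply $4\ell\theta=m+6y\ge12-C\ell$, that is, $1/\ell\le\theta/3+C$. From $N=A/\ell$ and~\eqref{evA} we get
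\[
\frac{d}{dt}\log N=-\theta+\frac{2v}{\ell}\le-\frac\theta3+C.
\]
Hence $N\ge cV^{-1/3}\to\infty$. From now on we assume $N\ge1$, so that $\ell\le A$.

(ii) Equations~\eqref{ric} and~\eqref{evA} combine to give
\begin{equation}\label{Y}
Y'=2(1-v)Y+\frac{S_0}{2A}+\frac{\Lambda\lambda}{A}.
\end{equation}
By (i), $y+1\ge2-C\ell\ge-C\min\{\ell,\ell^2\}$, and so $Y\ge-C\min\{1,\ell\}$. Since $0<1-v<2$ and $\lambda/A\le\ell$, it follows that
\[
Y'\ge\frac{S_0}{2A}-C\ell.
\]
Here $S_0\ge0$, $\ell$ is integrable and $Y$ is bounded below. This proves (ii), and shows in particular that $y\le CA$.

(iii) Where $q\neq0$ write $q^\sharp/|q|=c_1e_1+c_2e$, with $e$ a unit vector tangent to the $\R^2$-orbits and $c_2\ge0$. Let $X_\perp=|P|/N=c_2X$. By~\eqref{qdot}, \eqref{knull} and $(\log N)'=-\kappa-2(y-v)$,
\[
(X^2)'=4(y-v)X^2-2X_\perp^2\big(\ell k(e,e)-\kappa\big)-2c_1XX_\perp\,\ell\,F\cdot e.
\]
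As $R_h\le0$, the constraint~\eqref{con} gives $|k|\le\theta+C$. Hence
\[
\ell k(e,e)-\kappa\le\ell\theta-\kappa+C\ell=2y+C\ell\le CA.
\]
We conclude that
\begin{equation}\label{X1}
(X^2)'\ge4(y-v)X^2-CAX_\perp^2-2\ell|f|XX_\perp,
\end{equation}
which also holds where $q=0$. The last two terms are controlled by (ii). Indeed $\lambda|P|^2=A^2X_\perp^2$, so that
\[
\frac{S_0}{A}\ge\nu AX_\perp^2+\frac{\lambda|f|^2}{2A}.
\]
Using Lemma~\ref{alg}(i) we obtain
\[
AX_\perp^2\le C(1+X)\frac{S_0}{A},\qquad 2\ell|f|X_\perp\le\frac{\lambda|f|^2}{A}+AX_\perp^2\le C(1+X)\frac{S_0}{A}.
\]
Moreover $y-v\ge|y-v|-C\ell$ by (i). Therefore~\eqref{X1} implies
\[
(1+X^2)'\ge4|y-v|X^2-\Psi\,(1+X^2),\qquad \Psi=C\Big(\frac{S_0}{A}+\ell\Big),
\]
with $\Psi$ integrable. The positive function $(1+X^2)\exp\int_{\eta_-}^\eta\Psi$ is thus non-decreasing in $\eta$, with derivative at least $4|y-v|X^2$. It has a finite limit at $\eta_-$, and (iii) follows.
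\end{proof}

\begin{Theorem}\label{main}
Let $G$ be of class B and $t_->-\infty$. Then $\rho$ has a limit in $(0,\infty]$ as $t\to t_-$. The limit is finite if and only if the initial data belong to $\mathcal W_-$.
\end{Theorem}
\begin{proof}
The limit exists by Proposition~\ref{key} and Lemma~\ref{alg}(ii), and it is finite on $\mathcal W_-$ by Theorem~\ref{horizon}. Assume conversely that $n\to n_*\in(0,\infty)$. We must show that $\eta_-=-\infty$ and that $\xi$ converges to a point of $\mathcal H$.

By Lemma~\ref{alg}(ii) the limit of $X$ is positive, so $|y-v|$ is integrable. By~\eqref{evA}, $A$ tends to a limit $A_*\in(0,\infty)$. It follows that $\ell=A/N\to0$ and that $y=AY-1$ has a finite limit.

Suppose that $\eta_-$ were finite. Since $(\log(V/\ell))'=2y$ is bounded, $V$ and $\ell$ would be comparable. By Lemma~\ref{endpoint}, $(\log V)'=\ell\theta$ would then be bounded, which contradicts $V\to0$. Thus $\eta_-=-\infty$.

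By Proposition~\ref{key}(i),
\[
|y-1|+(1-v)\le|y-v|+C\ell,
\]
so both terms on the left are integrable. Hence $y\to1$, and by~\eqref{evP} and~\eqref{evF} the components of $P$ and $F$ converge. As $m\ge6-C\ell$, we can choose $\eta_1$ such that $\kappa\ge1/2$, $\ell\le1$ and $|y-1|\le1/2$ for $\eta\le\eta_1$. From $\ell'=\kappa\ell$ we then have, for $\alpha>0$,
\begin{equation}\label{intl}
\int_{-\infty}^\eta\ell^\alpha\le2\int_{-\infty}^\eta\kappa\ell^\alpha=\frac2\alpha\,\ell(\eta)^\alpha,\qquad \int_\eta^{\eta_1}\kappa\le|\log\ell(\eta)|.
\end{equation}

Next we control $\gamma$. The constraint~\eqref{c+} gives
\begin{equation}\label{Sig}
|\Sigma|^2\le C\kappa|y-1|+C\ell^2.
\end{equation}
By the Cauchy-Schwarz inequality and~\eqref{intl},
\[
\int_\eta^{\eta_1}|B|\le C+C|\log\ell(\eta)|^{1/2}.
\]
Since $\gamma'=2\gamma B$, the eigenvalues of $\gamma$ and $\gamma^{-1}$ are at most $C\exp(C|\log\ell|^{1/2})\le C/\ell$. Therefore $|P|^2+|f|^2\le C/\ell$, and $|S|\le C\ell$. We now write~\eqref{ric} as $(y-1)'=-2(y+1)(y-1)+S/2$ and integrate from $-\infty$. This yields
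\[
|y-1|\le\tfrac12\int_{-\infty}^\eta|S|\le C\ell.
\]
Returning to~\eqref{Sig}, we find
\begin{equation}\label{Bfin}
|B|^2\le C\kappa\ell.
\end{equation}
In particular $|B|\le C\kappa\ell^{1/2}$, which is integrable by~\eqref{intl}. So $\gamma$ converges to a positive definite matrix. Consequently $\Delta$ and $f$ converge, and so does $b$, by~\eqref{evg}.

It remains to consider $a$, $\kappa$ and $B$. We have $E=A/\nu\to E_*>0$, and $E^2-a^2\to0$ by~\eqref{An}. Thus $v^2\to1$. Since $v$ is continuous and $1-v$ is integrable, $v\to1$ and $a\to E_*>0$. Inserting~\eqref{Bfin} into~\eqref{c-} gives $\kappa\le C+C\kappa\ell$, so $\kappa$ is bounded. Then $B\to0$ by~\eqref{Bfin}, and $\kappa$ converges by~\eqref{c-}. The limit of $\xi$ has $\lambda=0$, $B=0$, $a>0$ and $A=\nu(n_*)a$, and it satisfies~\eqref{nc}. It therefore belongs to $\mathcal H$.
\end{proof}

We can now answer the question of cosmic censorship. In class B let $\mathcal W$ be the union of $\mathcal W_-$ and its image under $k\mapsto-k$. In class A let $\mathcal W=\emptyset$. A $C^2$ extension of a spacetime is a connected four-manifold with a $C^2$ Lorentzian metric into which the spacetime embeds isometrically as a proper open subset. No field equations are imposed on the extension.

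\begin{Corollary}[Strong cosmic censorship]\label{scc}
Let $G$ be any connected, simply connected, three-dimensional Lie group, let $\Lambda\in\R$, and let the equation of state satisfy~\eqref{eos}. Then the development of every point of $\mathcal D$ is its maximal globally hyperbolic development, and the following are equivalent:
\begin{itemize}
\item[(a)] the initial data do not belong to $\mathcal W$;
\item[(b)] $\rho\to\infty$ in every incomplete direction of every inextendible causal geodesic;
\item[(c)] the development has no $C^2$ extension.
\end{itemize}
The set $\mathcal W$ is a countable union of $C^1$ submanifolds of codimension two. In particular, (b) and (c) hold on a subset of $\mathcal D$ which is residual and has full Lebesgue measure.
\end{Corollary}
\begin{proof}
We have seen that $N\to\infty$ at a finite endpoint. By~\eqref{ray} and~\eqref{epsN}, also $\Ric(\partial_t,\partial_t)\to\infty$. Hence the geodesics normal to the initial hypersurface cannot be prolonged in any $C^2$ extension. In a globally hyperbolic development every point lies on such a geodesic~\cite[Chapter 14]{ON}, and maximality follows.

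(a)$\Rightarrow$(b): Along an inextendible causal geodesic $t$ tends to $t_\pm$. By Proposition~\ref{complete} the endpoint is finite in an incomplete direction. Theorems~\ref{classA} and~\ref{main} then give $\rho\to\infty$.

(b)$\Rightarrow$(c): If a $C^2$ extension exists, some timelike geodesic of the development reaches its boundary in finite proper time~\cite[Section 3]{GLS}. Along this geodesic the full contraction of $\Ric-\frac12Rg+\Lambda g$ with itself is bounded, since it is a continuous function on the extension. But it equals $\rho^2+3p^2$, which contradicts (b).

(c)$\Rightarrow$(a) and the statement on $\mathcal W$ follow from Theorem~\ref{horizon}.
\end{proof}

For data in $\mathcal W_-$ all scalar polynomial curvature invariants have finite limits at $t_-$, although $\Ric(\partial_t,\partial_t)$ diverges. These solutions are the whimpers of~\cite{EK}, and by Theorem~\ref{main} there is no other kind of singularity with finite density. We do not claim that $\mathcal W$ is nowhere dense.

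We finally remark that the corollary is false for $p=\rho$, owing to the familiar fact that the velocity of a stiff fluid can become null. Take $\rho=n^2/2$, so that $\nu=1$. The system~\eqref{gauss} is then smooth for all $N>0$, whatever the sign of $n^2=N^2(1-X^2)$. Let $M=I$ and $\Lambda=0$, and consider a state with $\lambda>0$ and
\[
F=P=0,\qquad \Sigma=0,\qquad a=-E,\qquad m=6,\qquad y=1+E^2/3.
\]
It satisfies~\eqref{nc}, and it has $X=1$ and $X'=2(y+1)>0$. The solution through this state has $n^2>0$ at slightly earlier times and crosses $n^2=0$ transversally. The same is true of all nearby solutions. Hence for a non-empty open subset of $\mathcal D$ the density reaches zero on a spacelike hypersurface, across which the metric extends smoothly.

\end{document}
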